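# The Hopf-equivariant Connes pairing from the ordinary matrix trace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akbarpour and Khalkhali paired the equivariant $K_0$-group of a Hopf module algebra with its equivariant cyclic and periodic cyclic cohomology. We give a short, self-contained proof of their theorem. Their equivariant trace turns out to be the ordinary matrix trace over the crossed product with one matrix $U(g)$ inserted, and the invariant matrices are those that commute with every $U(g)$. The theorem follows by moving $U(g)$ around the trace.

## 1. Known proofs and what is new

The theorem, stated in §2, is [AK, Theorem 5.1]. It is proved there for Yetter–Drinfeld algebras. The proof verifies the cocyclic identities for equivariant cochains, shows that a trace map $\Psi$ is equivariant and cocyclic, and treats inner automorphisms in the equivariant theory.

The simplest proof I know of is due to Neshveyev and Tuset [NT1, Lemmas 1.1, 1.2 and Theorem 2.2]; see [NT2, §1] for the periodic case. It covers all module algebras. They take the cocyclic module from [AK], make $A\otimes\operatorname{End}V$ a module algebra, and prove that $\Psi$ is a cocyclic map into its equivariant cochains. They then restrict to invariant elements and apply Connes' ordinary pairing [C1].

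Both proofs rest on the theorem about $\Psi$. To check equivariance in degree $n$, they expand an iterated coproduct, with $5n+5$ factors in [AK] and $3n+7$ in [NT1], and cancel antipodes.

**What is new** is a proof based instead on the identity

$$\Psi f(x_0,\dots,x_n)(g)=(\varphi\#\operatorname{tr})\bigl(U(g)x_0,x_1,\dots,x_n\bigr).\tag{$*$}$$

Here $\varphi$ is an ordinary cochain on the crossed product and $\operatorname{tr}$ is the ordinary trace. This simplifies the argument in three ways.

- The equivariance computation for $\Psi$ disappears. Equivariant cochains on $A\otimes\operatorname{End}V$ are not used.
- The two properties of $\Psi$ that the pairing needs both follow from Lemma 1, which involves no coproduct or antipode.
- The cocyclic identities for equivariant cochains are inherited from ordinary cochains, so they need no separate verification.

Several ingredients are known. Restriction to invariants, and the description of the action on matrices as a conjugation, come from [NT1]. Cochains relative to a subalgebra appear in [K] and [C2], and [NT2] uses the crossed product to transfer properties of the JLO cocycle. Lemma 2 is the unnormalized form of a theorem of Rangipour [R, Theorem 3.4]. He starts from the known cocyclic structure and checks explicit formulas, whereas our proof produces that structure. The change of variables in §4 is from [AK, §6].

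None of these results is assumed. Even the classical fact about Connes' pairing that we use is proved in the appendix.

## 2. The theorem

Let $k$ be a field of characteristic zero. Algebras are unital. Let $H$ be a Hopf algebra with bijective antipode $S$, and let $A$ be a left $H$-module algebra. Subscripts on $g,h\in H$ are Sweedler indices, so $\Delta h=h_1\otimes h_2$. The action on tensor powers of $A$ is diagonal.

**Ordinary cochains.** For an algebra $D$, the $(n+1)$-linear forms $C^n(D)$ make up the usual cocyclic module $C(D)$ [L]. For $i<n$, the coface $\partial^i:C^{n-1}\to C^n$ multiplies arguments $i$ and $i+1$. The codegeneracy $\sigma^i$ inserts $1$ after argument $i$. Finally,

$$T\varphi(x_0,\dots,x_n)=\varphi(x_n,x_0,\dots,x_{n-1}),\qquad \partial^n=T\partial^0 .$$

For any cocyclic module, $HC^*$ is the $b$-cohomology of the cyclic cochains, those with $Tf=(-1)^nf$. The group $HP^0$ is the even $(b+B)$-cohomology of finite sums of normalized cochains, those killed by all $\sigma^i$. A cocyclic map respects both complexes.

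**Equivariant cochains.** The space $C^n_H(A)$ consists of the linear maps $f:A^{\otimes(n+1)}\to H^*$ such that

$$f(h\cdot m)(g)=f(m)\bigl(S(h_2)\,g\,h_1\bigr).\tag{1}$$

Its operators are defined as above, except that

$$Tf(a_0,\dots,a_n)(g)=f\bigl(S^{-1}(g_1)\cdot a_n,a_0,\dots,a_{n-1}\bigr)(g_2).\tag{2}$$

Let $R(H)$ be the space of $\chi\in H^*$ with $\chi\bigl(S^2(h_1)\,g\,S(h_2)\bigr)=\epsilon(h)\chi(g)$ for all $g,h$.

**Equivariant $K$-theory.** Let $\rho:H\to\operatorname{End}V$ be a finite-dimensional representation. Give $A\otimes\operatorname{End}V$ the tensor product multiplication, and put

$$h\triangleright(a\otimes u)=h_2\cdot a\otimes\rho(h_1)\,u\,\rho(Sh_3).$$

Let $D_V$ be the space of invariant elements, those $x$ with $h\triangleright x=\epsilon(h)x$ for all $h$.

Idempotents $e\in D_V$ and $e'\in D_W$ are *equivalent* if $e=vu$ and $e'=uv$ for some invariant $u\in A\otimes\operatorname{Hom}(V,W)$ and $v\in A\otimes\operatorname{Hom}(W,V)$. All four are regarded as blocks of $A\otimes\operatorname{End}(V\oplus W)$. The group $K_0^H(A)$ is the Grothendieck group of the equivalence classes under $\oplus$.

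Put $c_n=(-1)^n(2n)!/n!$ and

$$\Psi f(a_0\otimes u_0,\dots,a_n\otimes u_n)(g)=f(a_0,\dots,a_n)(g_2)\,\operatorname{tr}\bigl(u_0\cdots u_n\,\rho(g_1)\bigr).\tag{3}$$

**Theorem** ([AK], [NT1], [NT2]). *The spaces $C^n_H(A)$ form a cocyclic module. There are bilinear pairings*

$$K_0^H(A)\times HC_H^{2n}(A)\to R(H)\quad(n\ge0),\qquad K_0^H(A)\times HP^0_H(A)\to R(H),$$

*given respectively by*

$$\langle e,f\rangle(g)=\Psi f(e,\dots,e)(g),\tag{4}$$

$$\langle e,(f_{2n})\rangle(g)=\Psi f_0(e)(g)+\sum_{n\ge1}c_n\,\Psi f_{2n}\bigl(e-\tfrac12,e,\dots,e\bigr)(g).\tag{5}$$

*If $A$ is a Yetter–Drinfeld algebra, the same holds with the twisted product, action and trace of [AK], recalled in §4.*

The only non-equivariant input is the following fact [C1, GS]. Let $e$ be an idempotent in an algebra $D$. For an even cyclic cocycle, respectively an even periodic cocycle, $\varphi$ on $D$, put

$$\varphi[e]=\varphi(e,\dots,e),\qquad\text{respectively}\qquad \varphi[e]=\varphi_0(e)+\sum_{n\ge1}c_n\,\varphi_{2n}\bigl(e-\tfrac12,e,\dots,e\bigr).$$

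**Connes' lemma.** *(a) If $\varphi$ is a coboundary, then $\varphi[e]=0$. (b) If $e=vu$ and $e'=uv$ are orthogonal idempotents, with $u,v\in D$, then $\varphi[e]=\varphi[e']$.*

## 3. The proof

Let $Q$ be a subalgebra of an algebra $F$. Call $\varphi\in C^n(F)$ *$Q$-balanced* if, for all $q\in Q$ and $0\le i<n$,

$$\varphi(\dots,y_iq,y_{i+1},\dots)=\varphi(\dots,y_i,qy_{i+1},\dots),\qquad \varphi(y_0,\dots,y_nq)=\varphi(qy_0,\dots,y_n).$$

In other words, when the arguments are written around a circle, $q$ may cross any comma. This property is preserved by rotating the arguments, multiplying two neighbours, or inserting $1$. So the balanced cochains form a cocyclic submodule $C(F,Q)\subset C(F)$.

**Lemma 1.** *Let $U:H\to Q$ be an algebra homomorphism, and let $D\subset F$ be a subalgebra commuting with $U(H)$. For $g\in H$ and $x_i\in D$ put*

$$\varphi_g(x_0,\dots,x_n)=\varphi(U(g)x_0,x_1,\dots,x_n).$$

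*Then $\varphi\mapsto\varphi_g$ is a cocyclic map $C(F,Q)\to C(D)$, and $\varphi_{hg}=\varphi_{gh}$.*

*Proof.* The map visibly commutes with all $\sigma^i$ and with $\partial^i$ for $i<n$. It commutes with $T$, and hence with $\partial^n$, because

$$\varphi(x_n,U(g)x_0,\dots)=\varphi(x_nU(g),x_0,\dots)=\varphi(U(g)x_n,x_0,\dots).$$

For the last claim, carry $U(h)$ once around the circle. It crosses every comma and commutes with every $x_i$, so

$$\varphi(U(h)U(g)x_0,\dots,x_n)=\varphi(U(g)x_0,\dots,x_nU(h))=\varphi(U(g)U(h)x_0,\dots,x_n).\qquad\square$$

Now let $E=A\rtimes H$ be the crossed product. This is the space $A\otimes H$, with $A$ and $H$ as subalgebras and with $ha=(h_1\cdot a)h_2$. The antipode axioms give

$$h\cdot a=h_1\,a\,S(h_2),\qquad ah=h_2\,\bigl(S^{-1}(h_1)\cdot a\bigr).\tag{6}$$

Multiplication $H\otimes A\to E$ is bijective, with inverse given by the second formula.

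**Lemma 2.** *The rule $f(a_0,\dots,a_n)(g)=\varphi(ga_0,a_1,\dots,a_n)$ is a bijection $C^n(E,H)\to C^n_H(A)$ that intertwines all the operators. In particular, $C_H(A)$ is a cocyclic module.*

*Proof.* Let $M=E\otimes_H\cdots\otimes_HE$, with $n+1$ factors. A balanced cochain is the same as a functional $\varphi$ on $M$ satisfying

$$\varphi(zh)=\varphi(hz)\qquad(z\in M,\ h\in H).\tag{7}$$

Since $E\cong H\otimes A$ as a left $H$-module, $g\otimes m\mapsto gm$ is a bijection $H\otimes A^{\otimes(n+1)}\to M$. So $f(m)(g)=\varphi(gm)$ matches all functionals on $M$ with all linear maps $A^{\otimes(n+1)}\to H^*$. We must show that (7) corresponds to (1).

Moving $h$ past one factor at a time gives $hm=(h_1\cdot m)h_2$ in $M$. Hence (6) holds with $m$ in place of $a$. If (7) holds, then

$$f(h\cdot m)(g)=\varphi\bigl(gh_1\,m\,S(h_2)\bigr)=\varphi\bigl(S(h_2)gh_1\,m\bigr),$$

which is (1). If (1) holds, then

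$$\varphi(gmh)=f\bigl(S^{-1}(h_1)\cdot m\bigr)(gh_2)=f(m)\bigl(h_1\,g\,h_3S^{-1}(h_2)\bigr)=f(m)(hg)=\varphi(hgm),$$

which is (7).

The bijection visibly respects all $\sigma^i$ and $\partial^i$ for $i<n$. Finally, $T\varphi(ga_0,a_1,\dots,a_n)=\varphi(a_ng,a_0,\dots,a_{n-1})$, and applying (6) to $a_ng$ turns this into (2). $\square$

Fix a representation $(V,\rho)$ and take

$$F=E\otimes\operatorname{End}V,\qquad Q=H\otimes\operatorname{End}V,\qquad U(h)=h_2\otimes\rho(h_1).$$

The map $U:H\to Q$ is an algebra homomorphism because $\Delta$ and $\rho$ are.

**Lemma 3.** *$D_V$ consists of the elements of $A\otimes\operatorname{End}V$ that commute with $U(H)$. In particular it is a subalgebra of $F$.*

*Proof.* For $x=a\otimes u$, formula (6) gives

$$U(h_1)\,x\,U(Sh_2)=h_2\,a\,S(h_3)\otimes\rho(h_1)\,u\,\rho(Sh_4)=h\triangleright x.$$

So an element commuting with $U(H)$ is invariant. The same identity gives $U(h)x=(h_1\triangleright x)U(h_2)$, which proves the converse. $\square$

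**Proof of the theorem.** Consider the ordinary matrix trace

$$(\varphi\#\operatorname{tr})(y_0\otimes u_0,\dots,y_n\otimes u_n)=\varphi(y_0,\dots,y_n)\operatorname{tr}(u_0\cdots u_n).$$

By cyclicity of $\operatorname{tr}$, this is a cocyclic map $C(E)\to C(F)$. It sends $C(E,H)$ into $C(F,Q)$, because the form $\operatorname{tr}(u_0\cdots u_n)$ is $\operatorname{End}V$-balanced.

Let $\varphi$ correspond to $f$ under Lemma 2. For $x_i=a_i\otimes u_i$ we have

$$(\varphi\#\operatorname{tr})(U(g)x_0,x_1,\dots,x_n)=\varphi(g_2a_0,a_1,\dots,a_n)\operatorname{tr}\bigl(\rho(g_1)u_0\cdots u_n\bigr).$$

The right side is (3), so $(*)$ holds.

Write $\Psi_gf$ for the restriction of $\Psi f(\,\cdots)(g)$ to $D_V$. By $(*)$ and Lemma 3, $\Psi_g$ is the composite

$$C_H(A)\xrightarrow{\ \text{Lemma 2}\ }C(E,H)\xrightarrow{\ \#\operatorname{tr}\ }C(F,Q)\xrightarrow{\ \text{Lemma 1}\ }C(D_V).$$

Therefore $\Psi_g$ is a cocyclic map, and $\Psi_{hg}=\Psi_{gh}$. Both (4) and (5) now read

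$$\langle e,f\rangle(g)=(\Psi_gf)[e],$$

which is linear in $f$ and in $g$. Four points remain.

1. *The value depends only on the class of $f$.* The map $\Psi_g$ sends coboundaries to coboundaries, so Connes' lemma (a) applies.

2. *It is additive in $e$.* For block diagonal matrices, (3) gives
$$\Psi f(x_0\oplus y_0,\dots,x_n\oplus y_n)=\Psi f(x_0,\dots,x_n)+\Psi f(y_0,\dots,y_n).$$
Hence $\langle e\oplus e',f\rangle=\langle e,f\rangle+\langle e',f\rangle$. Also $\langle0,f\rangle=0$.

3. *It depends only on the class of $e$.* If $e\in D_V$ and $e'\in D_W$ are equivalent, apply Connes' lemma (b) to $e\oplus0$ and $0\oplus e'$ in $D_{V\oplus W}$, and use point 2. The pairing thus extends to the Grothendieck group.

4. *It lies in $R(H)$.* Since $S(h_2)S^2(h_1)=S\bigl(S(h_1)h_2\bigr)=\epsilon(h)1$, we have
$$\Psi_{S^2(h_1)gS(h_2)}=\Psi_{gS(h_2)S^2(h_1)}=\epsilon(h)\Psi_g.\qquad\square$$

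**Remark.** The general trace theorem [AK, Proposition 5.2], [NT1, Lemma 1.2] was not needed, but it also follows. By the identities in Lemma 3, $A\otimes\operatorname{End}V$ is a module algebra, and $xh\mapsto xU(h)$ is a homomorphism $(A\otimes\operatorname{End}V)\rtimes H\to F$ carrying $H$ into $Q$. Pull $\varphi\#\operatorname{tr}$ back along it. Lemma 2 and $(*)$ then show that $\Psi$ is a cocyclic map $C_H(A)\to C_H(A\otimes\operatorname{End}V)$.

## 4. The Yetter–Drinfeld formulation

The last sentence of the theorem is a change of variables. A Yetter–Drinfeld algebra has, in addition, a unital right coaction $a\mapsto a_{\langle0\rangle}\otimes a_{\langle1\rangle}$ such that

$$(ac)_{\langle0\rangle}\otimes(ac)_{\langle1\rangle}=a_{\langle0\rangle}c_{\langle0\rangle}\otimes c_{\langle1\rangle}a_{\langle1\rangle},$$

$$(h_2\cdot a)_{\langle0\rangle}\otimes(h_2\cdot a)_{\langle1\rangle}h_1=h_1\cdot a_{\langle0\rangle}\otimes h_2a_{\langle1\rangle}.$$

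Omit $\rho$ from the notation. In [AK], the product and action on $A\otimes\operatorname{End}V$ are

$$(a\otimes u)\star(c\otimes w)=ac_{\langle0\rangle}\otimes c_{\langle1\rangle}uS(c_{\langle2\rangle})w,\qquad h\cdot(a\otimes u)=h_1\cdot a\otimes h_2uS(h_3).$$

Their trace map is (3) with each argument $a\otimes u$ replaced by $a_{\langle0\rangle}\otimes S(a_{\langle1\rangle})u$. This substitution is the inverse of

$$\beta(a\otimes u)=a_{\langle0\rangle}\otimes a_{\langle1\rangle}u.$$

The two axioms give, respectively,

$$\beta(a\otimes u)\star\beta(c\otimes w)=a_{\langle0\rangle}c_{\langle0\rangle}\otimes c_{\langle1\rangle}a_{\langle1\rangle}u\,S(c_{\langle2\rangle})c_{\langle3\rangle}w=\beta(ac\otimes uw),$$

$$\beta\bigl(h\triangleright(a\otimes u)\bigr)=(h_2\cdot a)_{\langle0\rangle}\otimes(h_2\cdot a)_{\langle1\rangle}h_1uS(h_3)=h\cdot\beta(a\otimes u).$$

So $\beta$ is a unital equivariant algebra isomorphism, and it preserves the blocks of $A\otimes\operatorname{End}(V\oplus W)$. It therefore identifies the two definitions of $K_0^H(A)$. The formulas of [AK], evaluated at $\beta(e)$, are exactly (4) and (5). This completes the proof of the theorem. $\square$

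## Appendix. Proof of Connes' lemma

This material is classical and is included for completeness. We treat periodic cocycles first.

**(a)** Let $\psi$ be normalized of degree $2n-1$, and put $t=\psi(1,e,\dots,e)$. On normalized cochains,

$$B\psi(x_0,\dots,x_r)=\sum_{j=0}^r(-1)^{rj}\psi(1,x_j,\dots,x_r,x_0,\dots,x_{j-1}).$$

Using $e^2=e$, we get

$$b\psi\bigl(e-\tfrac12,e,\dots,e\bigr)=\tfrac12t,\qquad B\psi\bigl(e-\tfrac12,e,\dots,e\bigr)=B\psi(e,\dots,e)=(2n-1)t.$$

Since $c_n=-2(2n-1)c_{n-1}$, it follows that $((b+B)\psi)[e]=0$.

**(b)** Replace $u,v$ by $e'ue$ and $eve'$. Then $e,v,u,e'$ multiply like the matrix units $E_{11},E_{12},E_{21},E_{22}$. Together with $1-e-e'$ they define a unital homomorphism $M_2(k)\times k\to D$. Pulling back, we may assume that $D=M_2(k)\times k$.

Put $z=(0,1)$ and

$$\sum_jp_j\otimes q_j=E_{11}\otimes E_{11}+E_{21}\otimes E_{12}+z\otimes z.$$

Then $\sum p_jq_j=1$ and $\sum xp_j\otimes q_j=\sum p_j\otimes q_jx$ for all $x\in D$.

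Suppose the top component $\omega$ of $\varphi$ has degree $r>0$. It satisfies $b\omega=0$. Define the normalized cochain

$$\eta(x_0,\dots,x_{r-1})=\sum_j\omega(x_0p_j,q_j,x_1,\dots,x_{r-1}).$$

Expand $\sum_jb\omega(x_0p_j,q_j,x_1,\dots,x_r)=0$. The first term is $\omega(x_0,\dots,x_r)$, and the others sum to $-b\eta(x_0,\dots,x_r)$. So subtracting $(b+B)\eta$ lowers the top degree of $\varphi$. By (a), it changes neither $\varphi[e]$ nor $\varphi[e']$.

Repeating this, we reach a cocycle of degree zero, that is, a trace $\tau$. Then $\tau(e)=\tau(vu)=\tau(uv)=\tau(e')$.

**Cyclic cocycles.** Adjoin a new unit $1^+$ to $D$. Extend each cyclic cochain $\varphi$ to a cochain $\varphi^+$ that vanishes whenever an argument is $1^+$. Then $\varphi^+$ is cyclic and normalized, and $B\varphi^+=0$. The cochain $b(\varphi^+)$ is also cyclic and normalized, so it vanishes whenever an argument is $1^+$. Hence $(b+B)\varphi^+=(b\varphi)^+$.

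Thus $\varphi\mapsto\varphi^+$ takes cyclic cocycles and coboundaries to periodic ones. In degree $2n$, the periodic formula for $\varphi^+$ gives $c_n\varphi(e,\dots,e)$. Since $c_n\ne0$, the cyclic case follows from the periodic one. $\square$
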